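\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\atanh}{\operatorname{atanh}}

\begin{document}

\title{Griffiths singularities in the ordered phase of graphs with arbitrary degree distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the zero-field phase diagram of the Ising model on a random graph with fluctuating degrees contains a second temperature $T_G<T_c$, which depends only on the minimum degree. For every degree distribution, the free energy and the local magnetizations are quasi-analytic in the temperature below $T_c$, and analytic below $T_G$. At each temperature in between, the $n$th derivative of the local magnetization has the sharp growth rate $(n\log n)^n$ in mean square, so that the overlap between two temperatures is not analytic. For power law distributed graphs the free energy itself is nowhere analytic between $T_G$ and $T_c$, for all degree exponents outside a set of Hausdorff dimension zero. If the minimum degree is one or two, the singular region is the whole ordered phase.
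\end{abstract}

\maketitle

\section{Introduction}

Many natural and man-made networks have strongly fluctuating degrees. The Ising ferromagnet on a random graph with a prescribed degree distribution $p_k$ is the standard setting in which to ask how these fluctuations affect ordering. Its phase diagram was obtained by Leone, V\'azquez, Vespignani and Zecchina \cite{LVVZ} and by Dorogovtsev, Goltsev and Mendes \cite{DGM}. In zero field they found a single transition line, fixed by the first two moments of $p_k$, with nonclassical exponents when $p_k\sim k^{-\gamma}$ and $3<\gamma<5$. Much of this picture is now rigorous. The formula for the free energy was proved in Refs.~\cite{DM,DGH10}, and the critical temperature and several exponents in Refs.~\cite{Lyons,DGH14}. Recent work describes the fluctuations of the free energy \cite{CO} and of the critical magnetization \cite{PS} on Erd\H os--R\'enyi graphs.

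Much less is known about the interior of the ordered phase. On a regular graph the explicit solution is analytic there, and analyticity results are also available on $\mathbb Z^d$ \cite{Ott,DG}. With fluctuating degrees, the theorems of Refs.~\cite{BD,CO} exclude a countable set of temperatures at which the energy might jump, and Ref.~\cite{CO} lists its continuity as an open problem even for Poisson degrees. Disorder can also produce weaker singularities, as Griffiths discovered \cite{Griffiths}. On diluted Bethe lattices these have been studied as singularities in the \emph{field}, caused by rare ordered clusters in the paramagnet \cite{Harris,LSS}.

In this paper we show that the ordered phase has Griffiths singularities in the \emph{temperature}, and we determine their location and strength. They fill the interval between $T_c$ and the critical temperature $T_G$ of the regular graph whose degree is the minimum degree $m$. They are so weak that the free energy and the magnetization remain quasi-analytic, which excludes any further transition of finite order. For an arbitrary degree distribution the singularities show up in the local magnetizations and in the two-temperature overlap. For the power law graphs of Ref.~\cite{LVVZ}, and almost every $\gamma$, they show up in the free energy. The singular set in the $(\gamma,T)$ plane is therefore a two-dimensional region, of which the known critical line is only the upper boundary.

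Several of our tools have precedents. Concavity of the tree recursion is central in Refs.~\cite{PP,DM}. Smoothness in a Griffiths phase was proved for lattice models in Ref.~\cite{DKP}, and regularity results for percolation and other properties of branching processes appear in Refs.~\cite{MPR,PeresSwan}. Complex dynamics was used to locate Ising zeros on trees in Ref.~\cite{PR}. The last step of Sec.~\ref{sec:power} is the classical argument of Bernstein and Siciak on separate analyticity \cite{Siciak}.

\section{Simple rare region argument}
\label{sec:simple}

Spins $s_i=\pm1$ on a graph with $N$ vertices have the weight $\exp(\beta\sum_{\{i,j\}}s_is_j+B\sum_is_i)$, where the first sum is over edges and $\beta=1/T$. We discard isolated vertices, so that $m\ge1$, and assume that $p_k$ has a finite moment of some order larger than one. Put
\begin{equation}
\rho_k=\frac{(k+1)p_{k+1}}{\langle k\rangle},\qquad G(z)=\sum_k\rho_kz^k,\qquad \nu=G'(1),\qquad \theta=\tanh\beta .
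\end{equation}
We assume $1<\nu\le\infty$. The graph may be the configuration model, or any uniformly sparse sequence with the same local limit. This limit is the tree whose root has $D\sim p$ children, each of which starts an independent branching process with offspring number $K\sim\rho$.

On the branching process, the effective fields $h$ and the cavity fields $u$ obey
\begin{equation}
h_v=\sum_{v'\text{ child of }v}u_{v'},\qquad u_v=\xi(h_v),\qquad \xi(h)=\atanh(\theta\tanh h).
\label{rec}
\end{equation}
To \emph{wire} a vertex means to fix its spin to $+1$, so that $h_v=\infty$ and $u_v=\beta$. The physical solution is the decreasing limit of the solutions with generation $R$ wired, as $R\to\infty$. It is nondecreasing in $\beta$. We write $h,u$ for its values at the root. From independent copies we form the local magnetization and the bond correlation,
\begin{equation}
s=\tanh(u_1+\dots+u_D),\qquad
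\varepsilon=\frac{\theta+\tanh h_1\tanh h_2}{1+\theta\tanh h_1\tanh h_2}.
\label{local}
\end{equation}

We take two facts from the literature. First, $\Prob(h>0)>0$ when $\nu\theta>1$ \cite{Lyons,DGH14}. Second, for $B>0$ the free and wired solutions on the tree coincide and give the limits of the local magnetizations and of the energy on the graph \cite{DM,DGH10}. Letting $N\to\infty$ and then $B\downarrow0$, the limits of $N^{-1}\log Z$, of the magnetization and of the overlap $N^{-1}\sum_i\langle s_i\rangle_\beta\langle s_i\rangle_{\beta'}$ are therefore
\begin{equation}
\varphi(\beta)=\log2+\frac{\langle k\rangle}{2}\int_0^\beta e(\beta')\,d\beta',\qquad
M(\beta)=\E s(\beta),\qquad q(\beta,\beta')=\E[s(\beta)s(\beta')],
\label{thermo}
\end{equation}
where $e=\E\varepsilon$. We call $\varphi$ the free energy. The two temperatures of interest are defined by
\begin{equation}
\tanh\beta_c=\frac1\nu,\qquad \tanh\beta_G=\frac1{k_-},\qquad k_-=\max(m-1,1).
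\end{equation}
Thus $\beta_G=\infty$ for $m\le2$, and $\beta_c<\beta_G$ unless the graph is regular.

A heuristic argument explains the role of $\beta_G$. If $\beta_c<\beta_0<\beta_G$ and $\theta_0=\tanh\beta_0$, there is an offspring number $k_+$ with $\rho_{k_+}>0$ and
\begin{equation}
k_-\theta_0<1<k_+\theta_0 .
\label{kpm}
\end{equation}
A field that crosses $L$ generations with branching $k_-$ is attenuated by $(k_-\theta)^L$. A further $J\propto L$ generations with branching $k_+$ restore it to order one. The result is proportional to $\theta^{L+J}$, so a complex shift of $\beta$ of order $1/L$ makes it imaginary, and imaginary fields can make the partition function vanish. Such a region has about $e^{cL}$ vertices and probability about $\exp(-e^{cL})$. It should contribute roughly $L^n\exp(-e^{cL})$ to the $n$th Taylor coefficient at $\beta_0$. The maximum over $L$ is of order $(\log n)^n$, which suggests a divergent Taylor series.

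This is not a proof. Other regions could contribute more, and different contributions could cancel. The following sections deal with both problems.

\section{The cavity approach on general random graphs}
\label{sec:general}

Let $\|\cdot\|_2$ be the root mean square over the random tree. In this section we prove the following two statements for every degree distribution as above.

\medskip\noindent
\textbf{(I)} \emph{On $(\beta_c,\infty)$ the functions $X=u,s,\varepsilon$ are infinitely differentiable, almost surely and in mean square. On each compact subinterval there is a constant $C$ such that}
\begin{equation}
\|X^{(n)}(\beta)\|_2\le C^{n+1}\,n!\,\log^n(n+2)\qquad(n\ge0).
\label{upper}
\end{equation}
\emph{On compact subintervals of $(\beta_G,\infty)$ the logarithm can be omitted.}

\medskip\noindent
\textbf{(II)} \emph{At every $\beta_0\in(\beta_c,\beta_G)$ this rate is attained:}
\begin{equation}
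\limsup_{n\to\infty}\frac1{\log n}\left(\frac{\|s^{(n)}(\beta_0)\|_2}{n!}\right)^{1/n}>0 .
\label{lower}
\end{equation}

By Eq.~(\ref{thermo}), $\varphi$ and $M$ also obey the bound (\ref{upper}). Since $\sum1/(n\log n)=\infty$, they are quasi-analytic by the Denjoy--Carleman theorem \cite{Rudin}: among functions with such bounds, each is determined on the whole ordered phase by its Taylor series at one point. Moreover, $\partial_\beta^n\partial_{\beta'}^nq=\|s^{(n)}\|_2^2$ on the diagonal. Hence, for $\beta>\beta_c$, \emph{the overlap $q$ is analytic at $(\beta,\beta)$ if and only if $\beta>\beta_G$.}

Fix $I=[\beta_1,\beta_2]\subset(\beta_c,\infty)$. The constants $C,c>0$ and $\lambda<1$ depend only on $I$ and $p$, and may change from line to line. The probability that $h=0$ is a fixed point of $G$ smaller than one, so it is the extinction probability $q_0$. Thus, almost surely, $h$ vanishes exactly when the tree is finite. We shall use
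\begin{equation}
G'(q_0)<1,\qquad r:=\E e^{-2u(\beta_1)}<1 .
\end{equation}

We also need some bounds on $\xi$. For $\eta\le1/10$, let $\Sigma$ be the union over $h>0$ of the discs $|z-h|<2\eta h$. This is an open convex sector. Let $\Sigma^*=\Sigma\cup\{|z|<\eta\}$. The supremum of $|\tanh z|$ on $\Sigma^*$ tends to one as $\eta\to0$. We may therefore assume that
\begin{equation}
|\theta|\sup_{\Sigma^*}|\tanh z|^2\le1-c
\label{safe}
\end{equation}
for $\beta$ in a complex neighborhood of $I$. On this domain $\xi$ is bounded and holomorphic in both variables, with
\[
\xi'=\frac{\theta}{\cosh^2z\,(1-\theta^2\tanh^2z)},\qquad
\partial_\beta\xi=-\frac{\xi''}{2\xi'}=\frac{(1-\theta^2)\tanh z}{1-\theta^2\tanh^2z}.
\]
It follows that
\begin{equation}
|\xi'(z)|+|\beta-\xi(z)|\le Ce^{-2\re z},\qquad |\partial_\beta\xi|+|\xi''/\xi'|\le C\min(|z|,1).
\label{xi1}
\end{equation}
After decreasing $\eta$ we have in addition, for $\beta\in I$,
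\begin{equation}
|\xi'(z)|\le\bigl[1-c\min(h^2,1)\bigr]\frac{\xi(h)}h\qquad\text{if }|z-h|<2\eta h .
\label{xi2}
\end{equation}
For small $h$ this follows from $\re z^2\ge h^2/2$ and the expansions $|\xi'(z)|=\theta[1-(1-\theta^2)\re z^2+O(h^4)]$ and $\xi(h)/h=\theta[1-(1-\theta^2)h^2/3+O(h^4)]$. For large $h$ it follows from Eq.~(\ref{xi1}), and in between from strict concavity and continuity. In particular $\xi(\Sigma)\subset\Sigma$, and $|\xi'|\le\theta$ on $\Sigma$.

\subsection{Decay of the boundary influence}

For $\beta\in I$, let $w$ be the measure $\sum_kk\rho_k\,{\rm Law}(u_1+\dots+u_{k-1})$. Its mass $\nu$ may be infinite, but $\int e^{-2y}w(dy)\le G'(r)<\infty$. For $z\in\Sigma\cup\{0\}$ put $A_0=1$ and
\begin{equation}
A_n(z)=\int\prod_{j=1}^n|\xi'(z_j)|\,w(dy_j),\qquad z_0=z,\quad z_j=\xi(z_{j-1})+y_j .
\end{equation}
This is the mean response at the root to a perturbation of generation $n$. The numbers $a_n=\sup_zA_n(z)$ satisfy $a_1\le C$ and $a_{n+l}\le a_na_l$.

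Two trajectories with the same $y_j$ are within distance $C\theta^{j}$ at step $j\ge1$, and $\log|\xi'|$ is Lipschitz by Eq.~(\ref{xi1}). Hence $A_n(z)\ge ca_n$ for all $z$ and $n$. Writing the factor $h$ as $\sum_{i\le K}\xi(h_i)$ and using the symmetry between the children, we find
\[
\E[h\,\xi'(h)A_n(h)]=\E[\xi(h)A_{n+1}(h)].
\]
The nonnegative numbers $b_n=\E[\xi(h)A_n(h)]$ therefore obey
\[
b_n-b_{n+1}=\E\bigl[(\xi(h)-h\xi'(h))A_n(h)\bigr]\ge ca_n .
\]
Here $c$ is uniform on $I$, because $\xi(h)-h\xi'(h)$ is positive and increasing for $h>0$, and $h(\beta)\ge h(\beta_1)$. Summing gives $\sum a_n\le C$, so $a_n\le1/2$ for some $n\le2C+1$. By submultiplicativity,
\begin{equation}
a_n\le C\lambda^n .
\label{decay}
\end{equation}

We now \emph{truncate} the tree by wiring generation $R$ and every vertex with more than $R$ children, and deleting the descendants of wired vertices. Denote the resulting fields by $\hat h_v\ge h_v$ and $\hat u_v\ge u_v$. At an unwired vertex, concavity gives $\hat u_v-u_v\le\xi'(h_v)\sum_{v'}(\hat u_{v'}-u_{v'})$. At a wired one, $\hat u_v-u_v\le Ce^{-2h_v}$. Iterating and averaging, with $\E[e^{-2h};K>R]\le r^R$, we obtain
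\begin{equation}
\E(\hat u-u)\le Ca_R+Cr^R\sum_{j<R}a_j\le C\lambda^R .
\label{trunc}
\end{equation}

\subsection{Clusters of weak fields}

In this subsection the fields are those of the untruncated tree at $\beta_1$. Let $W$ be the connected cluster of the root among the vertices with $h_v<\delta$. Choose $F\in(q_0,1)$, so that $G(F)<F$. Then choose $\delta>0$ and $\sigma>1$ with
\[
\Prob(0<u<\delta)+\sigma G(F)\le F .
\]

A \emph{piece} is a finite ordered tree in which each vertex is marked as either expanded or an open leaf. It \emph{occurs} if the random tree begins with it, each expanded vertex has exactly the children shown, and each open leaf has $0<u<\delta$. Weight the probability of a piece by a factor $\sigma$ for each expanded vertex, and let $F_n$ be the sum over pieces of height at most $n$. Then $F_n=\Prob(0<u<\delta)+\sigma G(F_{n-1})$ with $F_{-1}=0$. Hence $F_n\le F<1$ for all $n$.

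If $|W|\ge l$, expand $l$ vertices of $W$ that form a connected set containing the root. For each further child with $u=0$, expand its whole finite subtree. The remaining children have $0<u<\delta$, since $u$ is at most the field of the parent. A piece with at least $l$ expanded vertices thus occurs, and so
\begin{equation}
\Prob(|W|\ge l)\le\sigma^{-l}.
\end{equation}
Call the truncated tree \emph{good} if, for each unwired vertex, the cluster $W$ of its own subtree has fewer than $R^2$ vertices. There are at most $R^R$ possible positions for an unwired vertex, so
\begin{equation}
\Prob(\text{not good})\le R^R\sigma^{-R^2}\le Ce^{-R}.
\label{good}
\end{equation}

\subsection{Continuation to complex temperatures}

We show that, for large $R$, the fields of a good tree continue holomorphically to a distance $c/\log R$ from $I$. Fix $\beta_0\in I$. Write $h_v,u_v$ for the truncated fields at $\beta_0$, and $h_v(\beta),u_v(\beta)$ for their continuations.

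Call $v$ \emph{weak} if $h_v<\delta$, and \emph{strong} otherwise. Give a strong vertex the weight $n_v=\beta_0$, and a weak vertex the sum of the weights of its children. Then $u_v\le n_v$ by induction. Truncation and cooling both increase the fields, so on a good tree $n_v\le\beta_0R^3$. Put $\alpha=c_1/\log R$. We claim that, for small enough constants $c_1$ and $c_2$,
\begin{equation}
|u_v(\beta)-u_v|\le\eta\,u_v^{1-\alpha}n_v^\alpha\qquad\text{if }|\beta-\beta_0|\le c_2\alpha .
\label{claim}
\end{equation}
This is clear at wired vertices, and we proceed by induction towards the root.

Consider a sum $h(\beta)$ of at most $R$ cavity fields that satisfy Eq.~(\ref{claim}). Let $h$ be its value at $\beta_0$ and $n$ the sum of the weights, so that $h\le n\le\beta_0R^4$. H\"older's inequality gives
\begin{equation}
|h(\beta)-h|\le E:=\eta\,h^{1-\alpha}n^\alpha .
\label{holder}
\end{equation}
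If $h=0$, then $h(\beta)=0$ and there is nothing to prove. If $h>0$ and $E\ge2\eta h$, then both $h$ and $E$ are at most $2^{-1/\alpha}n$. For small $c_1$ we thus have
\begin{equation}
E<2\eta h\qquad\text{or}\qquad h+E\le1/R .
\label{alt}
\end{equation}
In either case $h(\beta)\in\Sigma^*$. We apply this to the children of an unwired vertex $v$. To estimate $u_v(\beta)-u_v$, we first move the argument of $\xi$ from $h_v$ to $h_v(\beta)$, and then move its parameter from $\beta_0$ to $\beta$.

Suppose that $v$ is strong. Let $\kappa=c\min(\delta^2,1)<1$, with $c$ as in Eq.~(\ref{xi2}). For small $c_1$ we have $(n/h_v)^\alpha\le1+\kappa/2$. The first move then changes $u_v$ by at most $(1-\kappa)(1+\kappa/2)\eta u_v\le(1-\kappa/2)\eta u_v$. The second changes it by at most $Cc_2\alpha u_v$, by Eq.~(\ref{xi1}) and $\xi(h)\ge c\min(h,1)$. The total is at most $\eta u_v$, which implies Eq.~(\ref{claim}).

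Suppose that $v$ is weak, so that $n=n_v$. On the disc $|z-h_v|\le E$ we have $|\xi'(z)|\le\theta_0^{-\alpha/2}u_v/h_v$. In the first case of Eq.~(\ref{alt}) this follows from Eq.~(\ref{xi2}). In the second case both $|\xi'(z)|$ and $u_v/h_v$ equal $\theta_0[1+O(R^{-2})]$, and $R^{-2}=o(\alpha)$. Since $u_v/h_v\le\theta_0$, the first move changes $u_v$ by at most
\[
\theta_0^{-\alpha/2}\frac{u_v}{h_v}E
=\theta_0^{-\alpha/2}\Bigl(\frac{u_v}{h_v}\Bigr)^{\alpha}\eta u_v^{1-\alpha}n_v^\alpha
\le\theta_0^{\alpha/2}\,\eta u_v^{1-\alpha}n_v^\alpha .
\]
The second changes it by at most $Cc_2\alpha(h_v+E)\le Cc_2\alpha u_v^{1-\alpha}n_v^\alpha$, because $h_v\le n_v$ and $h_v\le Cu_v$. As $1-\theta_0^{\alpha/2}\ge c\alpha$, Eq.~(\ref{claim}) follows for small $c_2$. This completes the induction.

\subsection{Regularity of the ordered phase}

For $X=u,s,\varepsilon$, let $X_R$ be the same function of the truncated fields, set to zero if one of the trees involved is not good. When $D>R$ we put $s_R=1$ instead, which costs at most $2r^R$ on average. By Eqs.~(\ref{safe}) and (\ref{alt}), $X_R$ is holomorphic and bounded by $C$ within distance $c/\log R$ of $I$. By Eqs.~(\ref{trunc}) and (\ref{good}) and $\langle k\rangle<\infty$, we have $\|X_R-X\|_2\le C\lambda^R$ on $I$.

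Take $\beta$ in a slightly smaller interval, and a disc of radius $c/\log R$ around it. The norm of $X_{R+1}-X_R$ is bounded on the disc and exponentially small on its real diameter. Its logarithm is subharmonic. The two-constants theorem \cite{Ransford}, applied to each half of the disc, therefore bounds the norm by $Ce^{-cR}$ on the concentric disc of half the radius. Cauchy's estimate gives
\begin{equation}
\|\partial_\beta^n(X_{R+1}-X_R)\|_2\le C^{n+1}n!\,(\log R)^ne^{-cR}.
\label{cauchy}
\end{equation}
For $n\ge1$ we have $\log R\le(1+R/n)\log(n+2)$ and $(1+R/n)^n\le C^ne^{cR/2}$. Summing over $R$ proves Eq.~(\ref{upper}).

Integrating Eq.~(\ref{cauchy}) over $\beta$ shows that, almost surely, all derivatives of $X_R$ converge in $L^1(d\beta)$, and hence uniformly. The limit is $X$, because the truncated fields converge pointwise and the trees are good for all large $R$ by the Borel--Cantelli lemma. This proves almost sure smoothness.

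Finally, let $\beta_1>\beta_G$. Then every $h_v$ is at least the positive solution $h_*$ of $h_*=(m-1)\xi(h_*)$ at $\beta_1$. With $\delta=h_*$ all vertices are strong, and no restriction to good trees is needed. The induction works with $\alpha=0$ on a disc $|\beta-\beta_0|\le c$ independent of $R$. The factor $(\log R)^n$ disappears from Eq.~(\ref{cauchy}), and (I) is proved.

\subsection{Poles produced by rare regions}
\label{sec:poles}

Fix $\beta_0\in(\beta_c,\beta_G)$ and $k_+$ as in Eq.~(\ref{kpm}). A \emph{thick} vertex has $k_+$ children. A \emph{thin} vertex has $k_-$ children through which the tree continues. If $m=1$, we give each thin vertex $k_+-1$ additional childless children. These send no field and only make its degree admissible.

The tree $U_L$ consists of a root with $k_++1$ children, then $J$ thick generations, then $L$ thin ones, and a last generation of \emph{inputs}, whose cavity fields are prescribed. Here $J$ is the least integer with $(k_+\theta_0)^J(k_-\theta_0)^L\ge1$. The number of vertices satisfies $L\le|U_L|\le e^{CL}$. We restrict $L$ to a subsequence along which $(k_+\theta_0)^J(k_-\theta_0)^L$ has a limit $\ell\ge1$. Since $J/L$ converges, putting $\beta=\beta_0+\tau/L$ gives
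\[
(k_+\theta)^J(k_-\theta)^L\to\ell e^{b\tau}
\]
with some $b>0$, locally uniformly in $\tau\in\mathbb C$.

Suppose that the inputs are holomorphic on a disc $|\tau|<3A$ and converge to a constant $u_*>0$, uniformly in $\tau$ and over all inputs. We show that the root magnetization then converges, in the spherical metric, to a meromorphic function $s_\infty(\tau)$ that is independent of $A$ and has a pole.

We have $\xi(z)=\theta z[1+O(z^2)]$. At $\beta_0$, the $j$th iterate of $u\mapsto\xi(k_-u)$ started from $u_*$ is therefore asymptotic to $\kappa_*(k_-\theta_0)^j$, with $\kappa_*>0$. Given $\epsilon>0$, after a large fixed number $j$ of thin steps all cavity fields equal $\kappa_*(k_-\theta)^j[1+O(\epsilon)]$ for large $L$. As long as the fields are small, each further step multiplies their average by $k_-\theta$ or $k_+\theta$, with a relative error of the order of their square. The linearized values form a decreasing and then an increasing geometric sequence, so the sum of these errors is controlled by its two ends. Put $\zeta=\kappa_*\ell e^{b\tau}$. It follows that, for large fixed $j$ and then large $L$, all cavity fields in generation $j+1$ equal
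\begin{equation}
(k_+\theta_0)^{-j}\zeta\,[1+O(\epsilon)].
\label{linear}
\end{equation}

By Koenigs' theorem \cite{Milnor} there is a holomorphic germ $\Psi(z)=z+O(z^2)$ with $\Psi(k_+\theta_0z)=\xi(k_+\Psi(z))$ at $\beta_0$. Fix $j_1$ such that $(k_+\theta_0)^{-j_1}\zeta$ is small on the disc. For large $j$, the fields (\ref{linear}) differ from $\Psi((k_+\theta_0)^{-j}\zeta)$ by at most $C\epsilon(k_+\theta_0)^{-j}$. Going up to generation $j_1+1$ multiplies this difference by at most $C(k_+\theta_0)^{j-j_1}$, since the nonlinear corrections are again summable. Replacing $\beta$ by $\beta_0$ in these finitely many steps costs $o(1)$. As $\epsilon$ is arbitrary, all cavity fields in generation $j_1+1$ converge to $\Psi((k_+\theta_0)^{-j_1}\zeta)$.

For the last $j_1$ steps we use the variable $y=e^{-2u}$, in which the recursion is rational:
\[
y_v=g\Bigl(\prod_{v'}y_{v'}\Bigr),\qquad g(z)=\frac{z+x}{1+xz},\qquad x=e^{-2\beta}.
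\]
The relation $Y(k_+\theta_0z)=g(Y(z)^{k_+})$ at $\beta_0$ extends $Y=e^{-2\Psi}$ to a nonconstant meromorphic function on $\mathbb C$. All factors in each product have the same limit, so spherical convergence is preserved at every step. Hence
\begin{equation}
s_\infty(\tau)=\frac{1-Y(\zeta)^{k_++1}}{1+Y(\zeta)^{k_++1}}.
\end{equation}
There are $k_++1\ge3$ roots of $-1$, and by Picard's theorem $Y$ takes one of these values. It does so at some $\zeta\ne0$, because $Y(0)=1$. Thus $s_\infty$ has a pole $\tau_*$. From now on we take $A>|\tau_*|$.

In particular we may wire the inputs, so that $u_*=\beta_0$. By Hurwitz's theorem, \emph{the partition function of the wired tree $U_L$ has a zero at $\beta_0+[\tau_*+o(1)]/L$.}

\subsection{Singular behavior between $\beta_c$ and $\beta_G$}

Suppose that the limit in Eq.~(\ref{lower}) is zero. Choose $u_*>0$ in the support of $u(\beta_0)$, take $A$ as above, and set $n=|U_L|^2$. For a smooth function $f$, let $[f]$ be its Taylor polynomial of degree $n$ at $\beta_0$, written in the variable $\tau$, and put
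\[
N_L(f)=\sum_{j=1}^n\frac{|f^{(j)}(\beta_0)|}{j!}\Bigl(\frac{3A}L\Bigr)^j .
\]
Since $\log n\le CL$, our assumption bounds the $j$th term of $\E N_L(s)$ by $2^{-j}$ for all $j$ beyond a fixed value. Each term tends to zero with $1/L$, so $\E N_L(s)\to0$.

We first transfer this to the cavity fields. Polynomials modulo $\tau^{n+1}$ form a Banach algebra with the norm $|f(\beta_0)|+N_L(f)$. Expanding $\atanh$ around $s(\beta_0)\in[0,1)$ gives $N_L(u_1+\dots+u_D)\to0$ in probability. Condition on $D=k_++1$. Replacing $u_1$ by an independent copy $u_1'$ and subtracting gives $N_L(u_1-u_1')\to0$. The identity $Du_1=\sum_iu_i+\sum_i(u_1-u_i)$ then shows that $N_L(u)\to0$ in probability. Consequently, if $\epsilon_L\to0$ slowly enough,
\begin{equation}
\Prob\bigl(|u(\beta_0)-u_*|+N_L(u)\le\epsilon_L\bigr)\ge1/L
\label{inputs}
\end{equation}
for large $L$.

Consider the event that the tree begins with $U_L$ and that every input satisfies the condition in Eq.~(\ref{inputs}). Its probability is at least $(c/L)^{|U_L|}=e^{-o(n)}$. Since $\E N_L(s)<1$, it contains a realization with $N_L(s)\le e^{o(n)}$. Fix one, replace each input by its Taylor polynomial, and call the resulting root magnetization $\tilde s$. Then $[\tilde s]=[s]$, and $\tilde s\to s_\infty$ on $|\tau|<3A$ by Sec.~\ref{sec:poles}.

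Choose a circle $|\tau|=A'\in(2A,3A)$ on which $s_\infty$ has no pole. Let $\Pi$ be the monic polynomial whose roots are the poles of $\tilde s$ inside it, with multiplicity, and define $\Pi_\infty$ likewise for $s_\infty$. By Hurwitz's theorem and the maximum principle, $\Pi\to\Pi_\infty$ and $\Pi\tilde s\to\Pi_\infty s_\infty$ uniformly on $|\tau|\le A'$. The holomorphic function $\Pi(\tilde s-[s])$ is thus bounded by $e^{o(n)}$ on this disc, and it vanishes to order $n$ at the origin. Schwarz's lemma gives
\[
\bigl|\Pi\tilde s-\Pi[s]\bigr|\le2^{-n}e^{o(n)}\to0\qquad(|\tau|\le A).
\]
Evaluate this at poles of $\tilde s$ that tend to $\tau_*$. There $\Pi[s]=0$, whereas $\Pi\tilde s\to(\Pi_\infty s_\infty)(\tau_*)\ne0$. This contradiction proves (II).

\section{Power law degree distributions}
\label{sec:power}

The mean square in Eq.~(\ref{lower}) allows no cancellation between different trees. In the free energy such cancellations are possible, and a further argument is needed. We give it for
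\begin{equation}
p_k\propto k^{-\gamma},\qquad k\ge m,\qquad\gamma>2 .
\label{power}
\end{equation}

\medskip\noindent
\textbf{(III)} \emph{For each $m\ge1$ there is a set of exponents of zero logarithmic capacity, and hence of Hausdorff dimension zero, such that for all other $\gamma$ the free energy $\varphi$ is analytic at no point of $(\beta_c,\beta_G)$.}
\medskip

The idea is to expand around $\gamma=2$, where the offspring distribution escapes to infinity and the spins freeze. With $t=\gamma-2$,
\begin{equation}
G_t(z)=\sum_k\rho_k(t)z^k=\frac1{\zeta(1+t,m)}\sum_{k\ge m}k^{-1-t}z^{k-1},
\end{equation}
where $\zeta(\cdot,m)$ now denotes the Hurwitz zeta function, which has a pole at $1$. The proof uses only the following properties, here with $t_1=\infty$:
\begin{itemize}
\item[(a)] the distributions with $0<t<t_1$ have a common support, and $\nu(t)$ is nonincreasing;
\item[(b)] $G_t(z)$ is holomorphic in a complex neighborhood of $[0,t_1)\times\{|z|<1\}$, and $G_0\equiv0$.
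\end{itemize}
Statement (III) therefore holds for every family with these properties, for example for the exponential distributions $p_k\propto(1-t)^k$, $k\ge m$.

Fix $t_2\in(0,t_1)$ and a closed interval $I\subset(\beta_c(t_2),\beta_G)$. By (a), the estimates of Sec.~\ref{sec:general} apply on $I$ for each $t\in(0,t_2]$.

\subsection{Complex degree exponents}
\label{sec:complex}

We first show that $e(t,\beta)$ extends holomorphically in $t$ to a connected neighborhood $\Omega$ of $[0,t_2]$, with $\Omega$ and a bound on $|e|$ that are uniform in $\beta\in I$.

Let $\mathcal X$ be the space of functions on $\Sigma\cup\{0\}$ that are holomorphic on $\Sigma$ and have finite norm $\|f\|=\sup|f(z)|e^{2\re z}$. Continuity at $0$ is not required. Give the complex measures on $[0,\infty)$ the dual norm $\|\mu\|=\sup_{\|f\|\le1}|\mu(f)|$. The function $z\mapsto\int f(z+y)\mu(dy)$ belongs to $\mathcal X$ and has norm at most $\|\mu\|\|f\|$. The completion of the space of measures is therefore a Banach algebra under convolution.

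Since $\beta$ is an interior point of $\Sigma$, Schwarz's lemma and Eq.~(\ref{xi1}) give
\begin{equation}
\|f\circ\xi-f(\beta)\|\le C\sup|f| .
\label{comp}
\end{equation}
Thus $(\Lambda\mu)(f)=\mu(f\circ\xi-f(\beta))$ defines a bounded operator. Let $Q_R$ be the law of the cavity field $u^{(R)}$ obtained by wiring generation $R$ only. It satisfies
\begin{equation}
Q_{R+1}=\Phi_t(Q_R),\qquad \Phi_t(Q)=\delta_\beta+\Lambda G_t(Q),\qquad Q_0=\delta_\beta ,
\label{map}
\end{equation}
with powers understood as convolutions. By (b), $\Phi_t(Q)$ is bounded and holomorphic for $\|Q\|<r'<1$ and $t$ near any $t_0\in[0,t_2]$. We show that the iterates stay in such a ball. Near $t_0=0$ this is immediate, because $\Phi_0\equiv\delta_\beta$ and $\|\delta_\beta\|\le e^{-2\beta_1}$.

Let $t_0>0$, and let $Q$ be the law of $u$ at $t_0$. Then $\|Q_R\|\le r$. Cauchy's estimate for $f'$ on $[\epsilon,\infty)$ gives
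\[
\|Q_R-Q\|\le2\Prob(u=0<u^{(R)})+2\Prob(0<u(\beta_1)<\epsilon)+C\epsilon^{-1}\E(u^{(R)}-u).
\]
The first event means that the tree is finite but reaches generation $R$. Since $u^{(R)}\le\hat u$, Eq.~(\ref{trunc}) shows that $Q_R\to Q$ uniformly on $I$.

The derivative of $\Phi_{t_0}$ at $Q$ is dual to the operator
\[
\mathcal Lf(z)=\int\bigl[f(\xi(z+y))-f(\beta)\bigr]w(dy).
\]
Write $\mathcal L=\mathcal L_0+\mathcal L_1$, according to whether $y<\epsilon$ or $y\ge\epsilon$. Since $w(\{0\})=G'(q_0)<1$ and the fields increase with $\beta$, we can choose $\epsilon$ so that $w([0,\epsilon))\le\lambda<1$ throughout $I$. For $f\in\mathcal X$ continuous at $0$, put $\|f\|_1=\sup|f'(z)|e^{2\re z}$, which is at least $\|f\|$. Then
\begin{equation}
\|\mathcal L_0^nf\|\le C\lambda^n\|f\|,\qquad
\|\mathcal L_1f\|_1\le C\|f\|,\qquad
\|\mathcal L^nf\|_1\le C\lambda^n\|f\|_1 .
\label{three}
\end{equation}
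For the first bound, $\mathcal L_0^nf$ is a constant plus an integral of values of $f$ with total mass at most $\lambda^n$. It vanishes at infinity, so its supremum is at most $2\lambda^n\|f\|$, and Eq.~(\ref{comp}) controls one further step. The second bound is Cauchy's estimate, since $z+y$ is at distance at least $2\eta\epsilon$ from the boundary of $\Sigma$. For the third, the chain rule gives
\[
|(\mathcal L^nf)'(z)|\le\|f\|_1\int|\xi'(z+y)|\,A_{n-1}(z+y)\,w(dy),
\]
and we use Eq.~(\ref{decay}). Combining Eq.~(\ref{three}) with $\mathcal L^n=\mathcal L_0^n+\sum_{j<n}\mathcal L^{n-1-j}\mathcal L_1\mathcal L_0^j$, we obtain $\|\mathcal L^n\|\le Cn\lambda^n$.

Fix $n$ with $\|\mathcal L^n\|\le1/4$. By Cauchy's bound on the second derivative, $\Phi_{t_0}^n$ maps a small ball around $Q$ into the ball of half the radius. For complex $t$ close to $t_0$, the map $\Phi_t^n$ still preserves the ball, and the orbit of $\delta_\beta$ still enters it after a fixed number of steps. The earlier and intermediate iterates stay close to their values at $t_0$. All these choices are uniform on $I$. Hence $\sup_R\|Q_R(t)\|\le r'<1$ on a disc around $t_0$.

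Finally, regard $\varepsilon$ in Eq.~(\ref{local}) as a function of the two fields, and write
\[
\varepsilon(z,z')=1+\varepsilon_1(z)+\varepsilon_1(z')+\varepsilon_2(z,z'),\qquad \varepsilon_1(z)=\varepsilon(z,\infty)-1 .
\]
By Eq.~(\ref{safe}), $|\varepsilon_1|\le Ce^{-2\re z}$ and $|\varepsilon_2|\le Ce^{-2\re(z+z')}$. The finite-depth approximations to $e$ are
\begin{equation}
1+2\mu(\varepsilon_1)+(\mu\otimes\mu)(\varepsilon_2),\qquad\mu=G_t(Q_R).
\label{eR}
\end{equation}
They are uniformly bounded and holomorphic on a finite union $\Omega$ of discs that covers $[0,t_2]$, and they converge on $(0,t_2]$. Vitali's theorem gives the required extension.

\subsection{Expansion around $\gamma=2$}

Write $e(t,\beta)=\sum_je_j(\beta)t^j$. Let $S$ range over the finite plane trees with a distinguished directed edge, in which each vertex is either a wired leaf or a \emph{free} vertex with degree in the support of $p$. For a set $H$ of free vertices, let $\varepsilon_{S,H}$ be the correlation on the distinguished edge when the spins in $H$ are also fixed to $+1$.

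When we expand Eqs.~(\ref{map}) and (\ref{eR}), each child contributes either a wired leaf, through $\delta_\beta$, or a free vertex minus the same vertex wired, through $\Lambda$. The same holds for the two ends of the distinguished edge. Therefore
\begin{equation}
e(t,\beta)=\sum_S\rho_S(t)\,\varepsilon^c_S(\beta),\qquad
\rho_S=\prod_{v\text{ free}}\rho_{\deg v-1},\qquad
\varepsilon^c_S=\sum_H(-1)^{|H|}\varepsilon_{S,H}.
\label{series}
\end{equation}
To justify this, take $r'\in(e^{-2\beta_1},1)$ and put $\bar\rho_k=\sup_{|t|\le t_*}|\rho_k(t)|$. By (b), for small $t_*$ we have $e^{-2\beta_1}+\sup_I\|\Lambda\|\sum_k\bar\rho_kr'^k\le r'$. By induction, the norms of all terms in the expansion of $Q_R$ sum to at most $r'$. The series (\ref{series}) thus converges absolutely and uniformly for $|t|\le t_*$ and $\beta\in I$.

Define the \emph{cost} of $S$ as the order to which $\rho_S$ vanishes at $t=0$. It is at least the number of free vertices, with equality for the power law. The leading coefficient $c_S$ of $\rho_S$ is positive, because $\rho_S(t)>0$ for $t>0$. Only trees of cost at most $j$ contribute to $e_j$.

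\subsection{Poles of the coefficients}
\label{sec:coeff}

Let $\mathcal D$ be an open disc whose real diameter lies in $I$. We show that \emph{some $e_j$ has no holomorphic extension to $\mathcal D$.}

Let $Z_{S,H}$ be the partition function with weight $x=e^{-2\beta}$ for each unsatisfied edge, and put $Z_S=Z_{S,\emptyset}$. By Sec.~\ref{sec:poles}, some $Z_S$ has a zero in $\mathcal D$. Let $j$ be the least cost of such a tree. Choose a smaller concentric closed disc $\mathcal D'$ that contains a zero of a tree of cost $j$ in its interior, and put $x_*=\max_{\mathcal D'}|x|<1$. Constants may now depend on $j$ and $\mathcal D'$.

Let $S$ have cost at most $j$, and let $v$ be a free vertex of largest degree $\Delta$. It has at least $\Delta-j$ wired neighbors. Each configuration in which its spin is $-1$ therefore has weight at most $x_*^{\Delta-j}$ in modulus. Hence
\begin{equation}
|Z_{S,H}-Z_{S,H\cup\{v\}}|\le Cx_*^\Delta\qquad\text{on }\mathcal D',
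\label{hub}
\end{equation}
and the same bound holds for the numerators of $\varepsilon_{S,H}$.

For $H\ne\emptyset$, the function $Z_{S,H}$ is a product of at most $j$ partition functions of trees of smaller cost. It follows by induction on the cost that the $Z_S$ of cost less than $j$ are uniformly bounded away from zero on $\mathcal D'$. Indeed, Eq.~(\ref{hub}) handles the trees with large $\Delta$, and the finitely many others have no zero by the choice of $j$. In the same way, the $Z_S$ of cost $j$ are bounded away from zero once $\Delta$ exceeds some $\Delta_0$.

Pairing $H$ with $H\cup\{v\}$ now gives $|\varepsilon^c_S|\le Cx_*^\Delta$ on $\mathcal D'$ for $\Delta>\Delta_0$. The number of trees of cost at most $j$ with a given $\Delta$ is polynomial in $\Delta$. By (b) and Cauchy's estimate, the coefficient of $t^j$ in $\rho_S$ grows more slowly than any exponential in $\Delta$. The trees with $\Delta>\Delta_0$ thus contribute a holomorphic function to $e_j$ in the interior of $\mathcal D'$.

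Among the remaining finitely many terms, only those of cost $j$ with $H=\emptyset$ can be singular. The weight $c_S$ and the number $|S|$ of edges do not depend on which edge is distinguished. Exchanging the distinguished edge with a second directed edge is a bijection on such pairs, so we may replace $\varepsilon_{S,\emptyset}$ by its average over all edges. This average is $1+|S|^{-1}\partial_\beta\log Z_S$. Therefore
\begin{equation}
e_j(\beta)=\text{holomorphic function}+\sum_{\substack{{\rm cost}(S)=j\\ \Delta\le\Delta_0}}\frac{c_S}{|S|}\,\frac{\partial_\beta Z_S(\beta)}{Z_S(\beta)} .
\label{residues}
\end{equation}
All residues in this sum are positive, so they cannot cancel. The continuation of $e_j$ has a pole in $\mathcal D$, as claimed.

\subsection{Singularities of the free energy}

Let $\Gamma_n(t)$ be the $n$th Chebyshev coefficient of $e(t,\cdot)$ on $I$. By Sec.~\ref{sec:complex}, these functions are holomorphic and uniformly bounded on $\Omega$. We use Bernstein's theorem: a continuous function is analytic on $I$ if and only if its Chebyshev coefficients decay exponentially, and it then extends to an ellipse around $I$ determined by the rate of decay.

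Suppose that $|\Gamma_n|\le Ce^{-cn}$ for all $n$ on a compact set $\mathcal K\subset(0,t_2]$ of positive capacity. Then $\mathcal K$ has positive harmonic measure in the connected domain $\Omega\setminus\mathcal K$. The two-constants theorem \cite{Ransford} gives $|\Gamma_n|\le C'e^{-c'n}$ on a small disc around $t=0$. By Cauchy's formula, the Chebyshev coefficients of every $e_j$ decay at the \emph{same} rate $c'$. All the $e_j$ therefore extend holomorphically to a common ellipse around $I$, which contradicts Sec.~\ref{sec:coeff}. Every such $\mathcal K$ thus has zero capacity.

If $\varphi$ is analytic at some point of $(\beta_c(t),\beta_G)$, then $e(t,\cdot)$ is analytic on a closed subinterval $I$ with rational endpoints. Hence $t$ belongs to one of countably many compact sets $\mathcal K$ of the above form, indexed by $I$, $t_2$, $C$, $c$ and a lower bound on $t$. Their union has zero capacity, and hence Hausdorff dimension zero \cite{Ransford}. This proves (III).

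The exceptional set contains no interval. Consequently, without any exception, \emph{the free energy of the graphs (\ref{power}) is jointly analytic in $(\gamma,T)$ at no point of the region $T_G<T<T_c(\gamma)$.} For $m\ge3$ the lower boundary of this region is
\begin{equation}
T_G=\frac{2}{\log[m/(m-2)]},
\end{equation}
a value that appears in Ref.~\cite{LVVZ} as the large $\gamma$ limit of $T_c$. For $m\le2$ and $2<\gamma\le3$ we have $T_G=0$ and $T_c=\infty$. For almost every such $\gamma, the free energy is smooth at every positive temperature and analytic at none.

\section{Summary and conclusions}

The zero-field Ising model on a random graph has three regimes. Above $T_c$ it is paramagnetic and analytic. Below $T_G$ it is ordered and analytic. Between the two it is ordered and quasi-analytic, but the local magnetization fails to be analytic in mean square at every temperature, with derivatives of the sharp order $(n\log n)^n$. These statements hold for every degree distribution with a finite moment of order larger than one, and they include Erd\H os--R\'enyi graphs, for which $T_G=0$. While $T_c$ is set by the first two moments of the degrees, $T_G$ is set by the minimum degree alone, however rare the vertices of that degree may be.

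For power law and exponential distributions, the singularities survive in the free energy for all parameter values outside a set of zero capacity. We have not shown that this exceptional set is empty. Nor have we proved nonanalyticity of the free energy for Poisson degrees, or of the mean magnetization. Statement (II) suggests that these quantities are singular as well.

\end{document}
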